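# A one-contraction proof of well-posedness for backward stochastic Volterra equations with anticipating generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang, Yong and Zhou on backward stochastic Volterra integral equations whose generator need not be adapted. The equation becomes an explicit fixed point problem for one process, and a norm built from distances to the spaces $L^p(\mathcal F_r)$ makes it a contraction. No theory of backward equations is used. For $1<p\le2$, and for Type-I equations with any $p>1$, we obtain the whole theorem under weaker hypotheses. For $p>2$ the theorem as printed is false. We give counterexamples and prove a corrected version.

## 1. Introduction

Let $W$ be a one-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. We study the $\mathbb R^n$-valued equation

$$
Y(t)=\psi(t)+\int_t^T g\big(t,s,Y(s),Z(t,s),Z(s,t)\big)\,ds-\int_t^T Z(t,s)\,dW(s),\qquad t\in[0,T]. \tag{1}
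$$

It is of *Type I* if $g$ does not depend on its last argument.

**Previous results.** For adapted $g$, Yong [2] introduced M-solutions and proved well-posedness in $L^2$, and T. Wang [3] treated $1<p<2$. T. Wang and Shi [4] shortened the argument with an exponentially weighted norm. Shi, T. Wang and Yong [5] reached $p>2$ by freezing the last argument of $g$.

The main theorem of H. Wang, Yong and Zhou [1, Theorem 3.1] allows $g$ to be merely $\mathcal F_T$-measurable. Their proof, the only one I know of, has three layers:

- the $L^p$ theory of backward stochastic differential equations (BSDEs), refined to give explicit constants [1, Proposition 7.2];
- the solution of an auxiliary Volterra equation through a family of BSDEs [1, Proposition 7.3];
- an outer contraction, each iteration of which solves such an auxiliary equation.

**What is new.**

1. We replace the three layers by one application of Banach's theorem to an explicit map. The only stochastic inputs are martingale representation and the Burkholder–Davis–Gundy (BDG) inequalities. The new device is the norm (9), in which the dependence on $Z(t,s)$ is handled by one geometric sum. The a priori and stability estimates both come directly from the contraction.
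2. Our smallness condition on the anticipating part of $g$ is weaker than that of [1]. We also show that some such condition is necessary, which [1] leaves open.
3. For $p>2$, the existence claim and both estimates of [1, Theorem 3.1] fail as printed. Existence holds under an integrability condition that [1] takes to follow from its hypotheses. The a priori estimate needs an extra term, whose optimal exponent we find.

**Borrowed ideas.** Encoding a backward equation by one terminal random vector is an idea of Cheridito and Nam [6]; see also [7]. The exponential weight and the freezing argument are as in [1, 4, 5]. The partition in Step 3 also appears in the appendix of [1].

## 2. Statements

### Notation and classical facts

Fix $p>1$ and put $p'=p/(p-1)$. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and let $\mathbb L^p=L^p([0,T]\times\Omega,\mathcal B\otimes\mathcal F_T)$. For a deterministic kernel $L\ge0$ put

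$$[L]_r(t)=\Big(\int_t^T L(t,s)^r\,ds\Big)^{1/r}.$$

We use two classical facts [8, Chapters IV and V].

- For progressive $z$ with $\big(\int_0^T|z|^2ds\big)^{1/2}\in L^p$, the integral $\int z\,dW$ is a martingale and $\big\|\int_0^Tz\,dW\big\|_p\le C\big\|\big(\int_0^T|z|^2ds\big)^{1/2}\big\|_p$.
- Every $\xi\in L^p(\mathcal F_T)$ can be written as $\xi=\mathbb E\xi+\int_0^TD_s\xi\,dW(s)$ with a unique such integrand $D\xi$, and

$$\Big\|\Big(\int_0^T|D_s\xi|^2ds\Big)^{1/2}\Big\|_p\le\gamma\|\xi\|_p. \tag{2}$$

Fix any constant $\gamma$ for which (2) holds. For $p=2$ one can take $\gamma=1$.

The space $\mathcal M^p$ consists of the measurable pairs $(Y,Z)$, with $Y$ and each $Z(t,\cdot)$ adapted, such that

$$\|(Y,Z)\|_{\mathcal M^p}^p:=\mathbb E\int_0^T\Big[|Y(t)|^p+\Big(\int_0^T|Z(t,s)|^2ds\Big)^{p/2}\Big]dt<\infty$$

and $Y(t)=\mathbb EY(t)+\int_0^tZ(t,s)\,dW(s)$ for a.e. $t$. An *adapted M-solution* is a pair in $\mathcal M^p$ that satisfies (1) almost surely for a.e. $t$.

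### Assumptions

The following are standing assumptions. The generator is $g=g_0+g_1$, where both terms are Borel $\otimes\,\mathcal F_T$-measurable and $s\mapsto g_1(t,s,y,z,\hat z)$ is progressive. There are deterministic Borel kernels such that, for $i=0,1$,

$$|g_i(t,s,y,z,\hat z)-g_i(t,s,y',z',\hat z')|\le L_y^i(t,s)|y-y'|+L_z^i(t,s)|z-z'|+L^i_{\hat z}(t,s)|\hat z-\hat z'|.$$

Put $L_y=L_y^0+L_y^1$, $L_{\hat z}=L^0_{\hat z}+L^1_{\hat z}$ and $L_0(t,s)=\sum_i|g_i(t,s,0,0,0)|$. The following three quantities are finite:

$$a=\sup_t\,[L_z^0]_2(t),\qquad b=\sup_t\,[L_z^1]_2(t),\qquad I_p=\mathbb E\int_0^T\Big[|\psi(t)|^p+\Big(\int_t^TL_0(t,s)\,ds\Big)^p\Big]dt,$$

where $\psi\in\mathbb L^p$. We also name four conditions.

- **(Y$_p$)** $\int_0^T[L_y]_{p'}(t)^p\,dt<\infty$.
- **(Z$_p$)** $\sup_t[L_{\hat z}]_r(t)<\infty$ for some $r>p'$.
- **(S)** For some integer $N\ge1$, we have $\theta:=1-\gamma b/\sqrt N>0$ and $\delta:=\theta^N-\gamma a>0$.
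- **(G$_p$)** $|g_i(t,s,0,0,\hat z)|\le|g_i(t,s,0,0,0)|+L^i_{\hat z}(t,s)|\hat z|^{2/p}$ for $i=0,1$.

Condition (S) always holds if $a=0$. Constants $C$ depend only on $p$, $T$, $\gamma$ and the Lipschitz kernels.

### Results

**Theorem 1.** *Assume (Y$_p$), (Z$_p$) and (S), and that either $p\le2$ or $L_{\hat z}=0$. Then (1) has a unique adapted M-solution $(Y,Z)\in\mathcal M^p$, and*

$$\|(Y,Z)\|^p_{\mathcal M^p}\le CI_p. \tag{3}$$

*If $(\bar\psi,\bar g)$ also satisfies these hypotheses and has solution $(\bar Y,\bar Z)$, then*

$$\|(Y-\bar Y,Z-\bar Z)\|^p_{\mathcal M^p}\le C\,\mathbb E\int_0^T\Big[|\psi(t)-\bar\psi(t)|^p+\Big(\int_t^T|g-\bar g|\,ds\Big)^p\Big]dt, \tag{4}$$

*where $g$ and $\bar g$ are both evaluated at $(t,s,Y(s),Z(t,s),Z(s,t))$.*

**Theorem 2.** *Let $p>2$ and assume (Y$_2$), (Z$_2$), (S) and (G$_p$).*

*(i) The conclusions of Theorem 1 hold with exponent $2$. In particular, there is at most one solution in $\mathcal M^p$.*

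*(ii) If (Y$_p$) also holds, the solution lies in $\mathcal M^p$ and*

$$\|(Y,Z)\|^p_{\mathcal M^p}\le C\big(I_p+I_p^{2/p}\big). \tag{5}$$

*For two such equations, (4) holds with $\bar Z(s,t)$ in place of $Z(s,t)$ as the last argument of $\bar g$.*

### Comparison with the hypotheses of [1]

Theorem 3.1 of [1] asserts existence, uniqueness, (3) and (4) under a hypothesis (H3)$_p$. Its estimates measure $Z$ only on $\{t<s\}$, so ours imply them. With $q=p\wedge2$, that hypothesis consists of the standing assumptions, (G$_p$) when $p>2$, the bounds

$$\int_0^T[L^i_y]_{q'(1+\varepsilon)}^{\,q(1+\varepsilon)}\,dt+\sup_t\,[L^i_{\hat z}]_{q'(1+\varepsilon)}<\infty\qquad(i=0,1)\tag{6}$$

for some $\varepsilon>0$, and a smallness condition $K_p^0a^p<1$.

By Hölder's inequality, (6) implies (Y$_q$) and (Z$_q$). To compare the smallness conditions, let $K_p$ be the constant of [1] in $\mathbb E(\int|z|^2ds)^{p/2}\le K_p\,\mathbb E|\int z\,dW|^p$. Then $\gamma=2K_p^{1/p}$ satisfies (2). With this $\gamma$, the definition in the appendix of [1] reads

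$$(K^0_p)^{1/p}=\min_{N>\gamma^2b^2}\Big(1+\frac{\gamma N}{\theta}\Big)\theta^{-N},\qquad \theta=1-\frac{\gamma b}{\sqrt N}.$$

Thus [1] requires $(1+\gamma N/\theta)\,a<\theta^N$ for some $N$, whereas (S) requires only $\gamma a<\theta^N$.

So Theorem 1 contains [1, Theorem 3.1] for $1<p\le2$. For every $p>1$ it also covers the Type-I hypothesis (H3)$'_p$ of [1], in which $L_{\hat z}=0$ and (6) holds with $p$ in place of $q$.

For $p>2$, (H3)$_p$ gives every hypothesis of Theorem 2 except (Y$_p$). It is asserted in [1], just after (H3)$'_p$, that the bound on $L_y$ in (6) implies its version with $p$ in place of $q$. That would give (Y$_p$), but Example 1 shows that the implication is false.

## 3. Proof of Theorem 1

### Step 1. One unknown

For $X\in\mathbb L^p$ define

$$Y(t)=\mathbb E[X(t)\mid\mathcal F_t],\qquad Z(t,s)=D_sX(t).$$

We take $Y$ progressive and $Z$ measurable for $\mathcal B\otimes\mathcal P$, where $\mathcal P$ is the progressive $\sigma$-field. Such a version of $Z$ exists because $t\mapsto DX(t)$ is Bochner integrable in $L^1(\mathcal P)$. In particular, $(s,\omega)\mapsto Z(s,t)$ is $\mathcal B\otimes\mathcal F_t$-measurable for each $t$.

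By (2), $(Y,Z)\in\mathcal M^p$, and

$$X(t)=Y(t)+\int_t^TZ(t,s)\,dW(s),\qquad \|(Y,Z)\|^p_{\mathcal M^p}\le(1+\gamma^p)\|X\|^p_{\mathbb L^p}. \tag{7}$$

The linear map $X\mapsto(Y,Z)$ is a bijection from $\mathbb L^p$ onto $\mathcal M^p$, with inverse $X(t)=\mathbb EY(t)+\int_0^TZ(t,s)\,dW(s)$. Hence adapted M-solutions correspond exactly to fixed points in $\mathbb L^p$ of

$$\Phi X(t)=\psi(t)+\int_t^Tg\big(t,s,Y(s),Z(t,s),Z(s,t)\big)\,ds.$$

### Step 2. The arguments $Y(s)$ and $Z(s,t)$

For $\beta>0$ put $\|X\|_{p,\beta}=\|e^{\beta t}X(t)\|_{\mathbb L^p}$, and let

$$R_X(t)=\int_t^T\big(L_y(t,s)|Y(s)|+L_{\hat z}(t,s)|Z(s,t)|\big)\,ds.$$

We claim that

$$\|R_X\|_{p,\beta}\le\varepsilon_\beta\|X\|_{p,\beta},\qquad\text{where }\varepsilon_\beta\to0\text{ as }\beta\to\infty. \tag{8}$$

With $e_\beta(t,s)=e^{-\beta(s-t)}$, Hölder's inequality gives

$$e^{\beta t}R_X(t)\le[e_\beta L_y]_{p'}(t)\Big(\int_0^Te^{p\beta s}|Y(s)|^pds\Big)^{1/p}+[e_\beta L_{\hat z}]_{p'}(t)\Big(\int_0^Te^{p\beta s}|Z(s,t)|^pds\Big)^{1/p}.$$

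In the first term we use $\|Y(s)\|_p\le\|X(s)\|_p$. The second term is present only if $p\le2$. In that case Hölder's inequality and (2) give

$$\mathbb E\int_0^T|Z(s,t)|^pdt\le T^{1-p/2}\gamma^p\|X(s)\|_p^p.$$

Taking $\mathbb L^p$ norms, we get the inequality in (8) with

$$\varepsilon_\beta=\Big(\int_0^T[e_\beta L_y]^p_{p'}\,dt\Big)^{1/p}+\gamma T^{1/p-1/2}\sup_t\,[e_\beta L_{\hat z}]_{p'}.$$

The first summand tends to $0$ by (Y$_p$) and dominated convergence. The second does so by (Z$_p$), since $[e_\beta L_{\hat z}]_{p'}\le(m\beta)^{-1/m}[L_{\hat z}]_r$ with $1/m=1/p'-1/r$. This proves (8).

It follows that $\Phi$ maps $\mathbb L^p$ into itself, because

$$\int_t^T|g|\,ds\le\int_t^TL_0\,ds+(a+b)\Big(\int_t^T|Z(t,s)|^2ds\Big)^{1/2}+R_X(t).$$

### Step 3. The argument $Z(t,s)$

Fix $t$. Choose $t=t_0\le t_1\le\dots\le t_N=T$ dividing $\int_t^TL^1_z(t,s)^2ds$ into $N$ equal parts, with $t_1,\dots,t_{N-1}$ as small as possible. Each part is at most $b^2/N$.

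For $\xi\in L^p(\mathcal F_T)$ let $d_0(\xi)=\|\xi\|_p$, and for $1\le k<N$ let

$$d_k(\xi)=\inf\{\|\xi-\eta\|_p:\ \eta\in L^p(\mathcal F_{t_k})\}.$$

These are seminorms bounded by $\|\xi\|_p$. So

$$\rho_t(\xi)=\max_{0\le k<N}\theta^{-k}d_k(\xi) \tag{9}$$

is a norm, and $\|\xi\|_p\le\rho_t(\xi)\le\theta^{-N}\|\xi\|_p$.

Subtracting an $\mathcal F_{t_k}$-measurable variable from $\xi$ does not change $D\xi$ after time $t_k$. Therefore (2) gives

$$\Big\|\Big(\int_{t_k}^T|D_s\xi|^2ds\Big)^{1/2}\Big\|_p\le\gamma\, d_k(\xi)\le\gamma\,\theta^k\rho_t(\xi),\qquad 0\le k<N. \tag{10}$$

Now take $X,X'\in\mathbb L^p$ and put $\xi=X(t)-X'(t)$. Changing first the argument $Z(t,s)$ and then the other two, we can write

$$\Phi X(t)-\Phi X'(t)=H+v,\qquad H=\int_t^T(h_0+h_1)\,ds,\qquad |v|\le R_{X-X'}(t),$$

where

$$h_i(s)=g_i\big(t,s,Y(s),Z(t,s),Z(s,t)\big)-g_i\big(t,s,Y(s),Z'(t,s),Z(s,t)\big).$$

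We have $|h_i(s)|\le L^i_z(t,s)|D_s\xi|$. Also, $h_1$ is progressive, so $\int_t^{t_k}h_1\,ds$ belongs to $L^p(\mathcal F_{t_k})$ and does not contribute to $d_k(H)$. By the Cauchy–Schwarz inequality, (10), and $\gamma b/\sqrt N=1-\theta$,

$$
\begin{aligned}
d_k(H)&\le\Big\|\int_t^T|h_0|\,ds\Big\|_p+\sum_{j=k}^{N-1}\Big\|\int_{t_j}^{t_{j+1}}|h_1|\,ds\Big\|_p\\
&\le\Big(\gamma a+(1-\theta)\sum_{j=k}^{N-1}\theta^j\Big)\rho_t(\xi)=(\theta^k-\delta)\,\rho_t(\xi).
\end{aligned}
$$

Dividing by $\theta^k\le1$ gives $\rho_t(H)\le(1-\delta)\rho_t(\xi)$. Hence, for a.e. $t$,

$$\rho_t\big(\Phi X(t)-\Phi X'(t)\big)\le(1-\delta)\,\rho_t\big(X(t)-X'(t)\big)+\theta^{-N}\|R_{X-X'}(t)\|_p. \tag{11}$$

### Step 4. The contraction

Give $\mathbb L^p$ the equivalent norm

$$\|X\|_*=\Big(\int_0^Te^{p\beta t}\rho_t(X(t))^p\,dt\Big)^{1/p}\ \ge\ \|X\|_{p,\beta}.$$

The integrand is measurable: each $t_k$ is a Borel function of $t$, and the distance from $\xi$ to $L^p(\mathcal F_r)$ is monotone in $r$ and continuous in $\xi$.

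Choose $\beta$ with $\theta^{-N}\varepsilon_\beta\le\delta/2$. Then (11), (8) and Minkowski's inequality give

$$\|\Phi X-\Phi X'\|_*\le(1-\delta/2)\,\|X-X'\|_*.$$

So $\Phi$ has a unique fixed point $X$, which proves existence and uniqueness. By the triangle inequality,

$$\|X-U\|_*\le\frac2\delta\,\|\Phi U-U\|_*\qquad\text{for every }U\in\mathbb L^p. \tag{12}$$

Taking $U=0$ and using (7) gives (3). Applying (12) to the map $\bar\Phi$ of the second equation, with $U=X=\Phi X$, gives

$$\|\bar X-X\|_{\mathbb L^p}\le C\|\bar\Phi X-\Phi X\|_{\mathbb L^p}.$$

By (7), this implies (4). ∎

## 4. Proof of Theorem 2

(i) Test (2) with $\xi=\operatorname{sgn}(W(T))\,e$, where $e$ is a unit vector. Since $p>2$, Itô's isometry gives $\gamma\ge1$. So the same $\gamma$ satisfies (2) with exponent $2$, and Theorem 1 applies with that exponent.

(ii) Let $(Y,Z)\in\mathcal M^2$ be the solution. Freeze the last argument by setting

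$$f_i(t,s,y,z)=g_i(t,s,y,z,Z(s,t)).$$

Then $f=f_0+f_1$ is a Type-I generator with the same kernels $L^i_y$ and $L_z^i$, and $f_1$ is progressive. By Hölder's inequality and part (i),

$$\mathbb E\int_0^T\Big(\int_t^TL_{\hat z}(t,s)|Z(s,t)|^{2/p}ds\Big)^pdt\le\sup_t\,[L_{\hat z}]^p_{p'}\;\|(Y,Z)\|^2_{\mathcal M^2}\le CI_2\le CI_p^{2/p}.$$

By (G$_p$), the quantity $I_p$ formed from $(\psi,f)$ is therefore at most $C(I_p+I_p^{2/p})$.

Theorem 1 with exponent $p$ now gives a solution in $\mathcal M^p\subset\mathcal M^2$ of the equation with generator $f$. The pair $(Y,Z)$ solves the same equation, so the two coincide by uniqueness in $\mathcal M^2$. The claimed estimates are (3) and (4) for the frozen generators. ∎

## 5. Counterexamples

The proofs above do not use this section. Throughout, $T=2$ and $\chi(t,s)=\mathbf 1_{\{0<t<1<s\}}$. Each generator vanishes for $t>1$, so $X(t)=\psi(t)$ there.

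**Example 1 (for $p>2$, existence can fail under (H3)$_p$).** Take $n=1$, $\psi=1$ and $g=g_1=\chi\,t^{-1/p}y$. Then $a=b=0$, and (6) holds whenever $2(1+\varepsilon)<p$. So (H3)$_p$ holds.

Any solution has $Y=1$ on $(1,2)$, and hence $Y(t)=1+t^{-1/p}$ on $(0,1)$. This is not in $\mathbb L^p$. Thus (Y$_p$) cannot be dropped from Theorem 2(ii).

**Example 2 (for $p>2$, estimates (3) and (4) can fail with bounded kernels).** The mechanism is the known obstruction for $p>2$ (cf. [5]): a martingale integrand is in general only square integrable in time.

Take $n=1$ and $g=g_1=\chi\min(|\hat z|,1)$. This satisfies (H3)$_p$ and (Y$_p$). For $0<h<1$ let $\psi(t)=W(h)\mathbf 1_{\{t>1\}}$. Then $Z(s,t)=\mathbf 1_{\{t<h\}}$ for $s>1$, so $Y(t)=\mathbf 1_{\{t<h\}}$ for $t<1$. Hence

$$\mathbb E\int_0^2|Y(t)|^pdt\ge h,\qquad I_p=h^{p/2}\,\mathbb E|W(1)|^p.$$

Letting $h\to0$ disproves (3). It also disproves (4), on taking $\bar g=g$ and $\bar\psi=0$. Moreover, the exponent $2/p$ in (5) cannot be increased.

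**Example 3 (a smallness condition is necessary).** Identify $\mathbb R^2$ with $\mathbb C$ and fix $b>0$. Take $\psi=0$ and

$$g_1=\chi\,\mathrm ibz,\qquad g_0=\chi\,\mathrm i\lambda(s)e^{-\mathrm ib(W(2)-W(s))}z,\qquad\lambda(s)=\frac{b\,e^{b^2(2-s)/2}}{e^{b^2}-1}.$$

Then $\sup_t[L^1_z]_2=b$ and $a=(e^{b^2}-1)^{-1/2}$.

Put $U_s=\exp\big(-\mathrm ibW(s)+b^2(2-s)/2\big)$ and $V_s=-\mathrm ibU_s$. Itô's formula gives $dU=-b^2U\,ds+V\,dW$. Thus the bounded random variable

$$\xi:=U_2+\int_1^2b^2U_s\,ds=U_1+\int_1^2V_s\,dW(s)$$

satisfies $D_s\xi=V_s\ne0$ for $s>1$. For $0<t<1$, substituting $z=V_s$ gives

$$\int_t^2g_0\,ds=U_2\int_1^2b\lambda(s)e^{b^2(2-s)/2}ds=U_2,\qquad\int_t^2g_1\,ds=\int_1^2b^2U_s\,ds.$$

So both $X=0$ and $X(t)=\xi\mathbf 1_{\{t<1\}}$ are fixed points of $\Phi$, and uniqueness fails in every $\mathcal M^p$.

On the other hand, $N=\lceil4\gamma^2b^2\rceil$ gives $\theta\ge1/2$, so (S) holds whenever $a<\gamma^{-1}2^{-\lceil4\gamma^2b^2\rceil}$. For $n\ge2$ and large $b$, the threshold for $a$ therefore lies between $e^{-c_1b^2}$ and $e^{-c_2b^2}$ for some constants $c_1,c_2>0$. In this sense (S) has the correct form.
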